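\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Multi-bubbles on the cubic lattice]{The multi-bubble problem on the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study configurations of $m$ sets of given sizes in $\Z^d$ and $\R^d$ which minimise the nearest-neighbour, or $\ell_1$, perimeter. For all $m$, $d$, volumes, and surface tensions satisfying the triangle inequality, we prove that the continuous problem has a polyhedral solution with at most $m$ layers in each direction. This reduces it to finitely many polynomial programs and determines the lattice minimum up to a remainder of optimal order. For identical species we prove an entropic isoperimetric inequality. With it we classify all minimisers, in every dimension, when $m=m_1\cdots m_d$ with $|m_i-m_k|\le1$ and the volumes are nearly equal. For equal volumes the unique minimiser is a grid of congruent boxes, and we bound the fluctuations of lattice minimisers around it. For unequal volumes, minimisers may have curved interfaces.
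\end{abstract}

\maketitle

\section{Introduction}

The multi-bubble problem asks for the cheapest way to enclose and separate $m$ regions of given volumes. For the Euclidean area, minimisers exist \cite{Almgren}. They have been identified for two bubbles \cite{Foisy,Hutchings,Reichardt}, for three bubbles in the plane \cite{Wichiramala}, and for a few more bubbles in higher dimension \cite{Milman}. Recent preprints, such as \cite{Sullivan}, address the whole range $m\le d+1$.

This paper is about the lattice version of the problem, in any dimension $d\ge2$ and for any number $m$ of bubbles. A \emph{lattice configuration} is a family $A=(A_1,\dots,A_m)$ of disjoint finite subsets of $\Z^d$. We write $A_0$ for the complement of their union and $Q(C,D)$ for the number of pairs $(x,y)\in C\times D$ with $|x-y|=1$. The \emph{surface tensions} $\sigma_{jk}=\sigma(j,k)$ are given by an arbitrary metric $\sigma$ on $\{0,\dots,m\}$. For sizes $\mathbf N=(N_1,\dots,N_m)$ with sum $N\ge1$, the \emph{lattice multi-bubble problem} is
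\begin{equation}\label{eq:lattice}
P_{\min}(\mathbf N)=\min\{P(A)\colon \#A_j=N_j\},\qquad P(A)=\sum_{0\le j<k\le m}\sigma_{jk}\,Q(A_j,A_k).
\end{equation}
Its continuous counterpart, the \emph{crystalline multi-bubble problem}, concerns disjoint sets $A_j\subset\R^d$ of finite perimeter and volumes $v=(v_1,\dots,v_m)$:
\begin{equation}\label{eq:cont}
I(v)=\inf\{P(A)\colon |A_j|=v_j\},\qquad P(A)=\sum_{0\le j<k\le m}\sigma_{jk}\int_{\partial^*A_j\cap\partial^*A_k}\|\nu\|_1\dd\mathcal H^{d-1}.
\end{equation}
The main example is that of \emph{identical species},
\begin{equation}\label{eq:beta}
\sigma_{0j}=1,\qquad \sigma_{jk}=2-2\beta\quad(1\le j<k\le m),\qquad \beta\in(0,1).
\end{equation}
The classical problem, in which all interfaces have the same cost, is $\beta=1/2$.

Most of what is known concerns two bubbles. For $m=d=2$, Friedrich, G\'orny, and Stefanelli \cite{FGS1} studied \eqref{eq:lattice} under \eqref{eq:beta}. For equal sizes and $\beta\le1/2$ they found the minimal perimeter, the Wulff shape, and fluctuation bounds. Duncan, O'Dwyer, and Procaccia \cite{Duncan2} proved that $P_{\min}\le\lceil I\rceil+2$ for $m=d=2$ and $\beta=1/2$, with a lower bound on the sizes for some ratios. The planar continuous double bubble is classified in \cite{Morgan98,Duncan1,FGS2}. In three dimensions, \cite{FGS3} settles the case $\beta=1/2$ for volume ratios in $[1/2,2]$, as conjectured in \cite{Wecht}. For more bubbles and general norms there are existence and regularity results in the plane \cite{Morgan98,Franceschi} and existence results in higher dimension \cite{Caraballo}. Periodic planar $\ell_1$ tilings are treated in \cite{Nobili}. To our knowledge, it was open whether \eqref{eq:cont} has polyhedral solutions for $d\ge3$.

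Let us now state the results. We identify $A$ with the function $u$ which equals $j$ on $A_j$. We say that $u$ has \emph{at most $M$ layers in direction $i$} if there are $t_0<\dots<t_r$, with $r\le M$, such that $u$ vanishes for $x_i\notin[t_0,t_r)$ and does not depend on $x_i$ in any of the intervals $[t_{a-1},t_a)$. If this holds for all $i$, we call $u$ an \emph{$M$-grid configuration}. Each bubble is then a union of at most $M^d$ boxes. All boxes in this paper are parallel to the axes.

\begin{theorem}\label{thm:general}
Let $d\ge2$, $m\ge1$, and let $\sigma$ be any metric. Then,
\begin{enumerate}
\item[\rm i] {\rm(Polyhedral minimisers)} For every $v$, problem \eqref{eq:cont} is solved by an $m$-grid configuration. In general the number $m$ cannot be lowered in any direction.
\item[\rm ii] {\rm(Finite reduction)} $I(v)$ is the least of the values of finitely many explicit polynomial programs in $dm$ variables, see \eqref{eq:program}. In particular, $I$ is a semialgebraic function of $(v,\sigma)$. It is continuous in $v$.
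\item[\rm iii] {\rm(Lattice minimisers)} For every $\mathbf N$, problem \eqref{eq:lattice} is solved by an $M$-grid configuration with $M\le\sum_j\log_2(N_j+1)$.
\item[\rm iv] {\rm(Minimal perimeter)} There is $C=C(d,m,\sigma)$ such that, for every $\mathbf N$,
\[
I(\mathbf N)\le P_{\min}(\mathbf N)\le I(\mathbf N)+CN^{(d-2)/d}.
\]
\end{enumerate}
\end{theorem}

The exponent in iv is optimal already for $m=1$. This is seen by evaluating the known solution \cite{Ahlswede} at $N=L^d+\lfloor L^{d-1}/2\rfloor$.

For identical species we can say much more. Put $\gamma=1-\beta$. Since $I$ is homogeneous of degree $(d-1)/d$, we normalise $\sum_jv_j=1$. We set
\[
H(v)=-\sum_jv_j\log v_j,\qquad \alpha_s=\frac{\log(\beta+\gamma(s+1))-\log(\beta+\gamma s)}{\log(s+1)-\log s}\in(0,1)\quad(s=1,2,\dots).
\]
We call $m\ge2$ \emph{near-cubic} if $m=m_1\cdots m_d$ with all $m_i\in\{s,s+1\}$ for some $s\ge1$. In $\R^3$ these are the numbers $2,4,8,12,18,27,36,\dots$ For such $m$, let
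\begin{equation}\label{eq:W}
\kappa=\prod_{i=1}^d(\beta+\gamma m_i)^{1/d},\qquad L_i=\frac{\beta+\gamma m_i}{\kappa},\qquad W=\prod_{i=1}^d(0,L_i),
\end{equation}
so that $|W|=1$. The \emph{standard grid} $(B_1,\dots,B_m)$ is obtained by dividing the $i$-th side of $W$ into $m_i$ equal parts. More generally, a \emph{wall partition} is a configuration with $\bigcup_{j\ge1}A_j=W$ such that, for every $i$, almost every line through $W$ parallel to $e_i$ crosses exactly $m_i-1$ interfaces inside $W$. See Figure \ref{fig}.

\begin{theorem}\label{thm:identical}
Let $d\ge2$, $\beta\in(0,1)$, assume \eqref{eq:beta}, and let $\sum_jv_j=1$. Then,
\begin{enumerate}
\item[\rm i] {\rm(Isoperimetric inequality)} For all $m$, $v$, and $s\ge1$,
\begin{equation}\label{eq:iso}
I(v)\ge 2d\,(\beta+\gamma s)\big(e^{H(v)/d}/s\big)^{\alpha_s}.
\end{equation}
\item[\rm ii] {\rm(Equal volumes)} For every $m$, if $v_j=1/m$ and $s=\lfloor m^{1/d}\rfloor$, then $I(v)$ exceeds the right-hand side of \eqref{eq:iso} at most by the factor $\exp(1/(4ds^2))$.
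\end{enumerate}
If $m$ is near-cubic, there are moreover $\varepsilon,C>0$, depending only on $d,m,\beta$, such that the following holds up to translations, permutations of the axes, and relabelling.
\begin{enumerate}
\item[\rm iii] {\rm(Explicit solution)} If $|v_j-1/m|\le\varepsilon$ for all $j$, then $I(v)=2d\kappa$, and the minimisers are exactly the wall partitions with volumes $v$.
\item[\rm iv] {\rm(Uniqueness and stability)} If $v_j=1/m$, the standard grid is the only minimiser, and every configuration with these volumes satisfies
\[
\sum_j|A_j\triangle B_j|\le C\,(P(A)-2d\kappa)^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{figure}[h]
\begin{tikzpicture}[scale=2.4]
\draw (0,0) rectangle (1,1); \draw (.5,0)--(.5,1); \draw (0,.5)--(1,.5);
\begin{scope}[xshift=1.4cm]
\draw (0,0) rectangle (1,1); \draw (0,.5)--(1,.5); \draw (.42,.5)--(.42,1); \draw (.58,0)--(.58,.5);
\end{scope}
\begin{scope}[xshift=2.8cm]
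\draw (0,0) rectangle (1,1); \draw (0,.6)--(.4,.6)--(.4,1); \draw (.6,0)--(.6,.4)--(1,.4); \draw (.4,.6) arc (90:0:.2);
\end{scope}
\end{tikzpicture}
\caption{The standard grid and two other wall partitions for $d=2$, $m=4$}
\label{fig}
\end{figure}

The number $m=2$ is near-cubic in every dimension, and its wall partitions are pairs of boxes sharing a face. For $m=d=2$ we recover the Wulff shape of \cite{FGS1}, now for all $\beta$. The exponent $1/2$ in iv is optimal, as a volume-preserving stretching of the grid shows.

Theorem \ref{thm:general}.i--iii is proved in Section \ref{sec:layers}. We select $m$ slices of a configuration by Carath\'eodory's theorem and stack them in their original order. The triangle inequality ensures that skipping the other slices costs nothing. Slicing is also the basis of \cite{FGS2,FGS3}, and a reduction to few layers was used for a single set by Bollob\'as and Leader \cite{Bollobas}. Theorem \ref{thm:general}.iv is proved in Section \ref{sec:round}.

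Theorem \ref{thm:identical}.i--ii is proved in Section \ref{sec:entropy}. We apply Han's entropy inequality \cite{Han} to each bubble and to their union, and use that the number of bubbles on a line is an integer. Stability is the subject of Section \ref{sec:stab}. Nearly equal volumes are treated in Section \ref{sec:near}, through a strengthening of the Loomis--Whitney inequality \cite{LW} for sets close to a cube.

The two theorems describe large lattice minimisers as well. In the next statement, a lattice point $x$ is identified with the cube $x+[0,1)^d$.

\begin{corollary}[Wulff shapes and fluctuations]\label{cor:wulff}
\leavevmode
\begin{enumerate}
\item[\rm a] Assume that $\sigma_{jk}<\sigma_{j0}+\sigma_{0k}$ for $j,k\ge1$. Let $A^{\mathbf N}$ solve \eqref{eq:lattice} along a sequence with $N\to\infty$ and $\mathbf N/N\to v$. Up to translations and a subsequence, $N^{-1/d}A^{\mathbf N}$ converges in $L^1$ to a solution of \eqref{eq:cont}.
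\item[\rm b] Assume \eqref{eq:beta}, let $m$ be near-cubic, and let $N_j=N/m$. Then
\[
0\le P_{\min}(\mathbf N)-2d\kappa N^{(d-1)/d}\le CN^{(d-2)/d}.
\]
Up to a lattice isometry and relabelling, every solution of \eqref{eq:lattice} satisfies
\[
\sum_j\#\big(A_j\triangle(\Z^d\cap N^{1/d}B_j)\big)\le CN^{1-\frac1{2d}}.
\]
Here $C=C(d,m,\beta)$.
\end{enumerate}
\end{corollary}

For $d=2$, the last bound is the $N^{3/4}$-law. The picture changes as soon as the volumes differ, even for the classical energy $\beta=1/2$.

\begin{corollary}[Curved minimisers]\label{cor:curved}
Assume \eqref{eq:beta} and let $m=4$. In every dimension there are volumes, arbitrarily close to equal ones, for which \eqref{eq:cont} has non-polyhedral solutions. For $d=2$ there are $c>0$ and arbitrarily large sizes for which two solutions of \eqref{eq:lattice} differ in at least $cN$ points after any isometry and relabelling.
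\end{corollary}

Thus Theorem \ref{thm:general}.i does not hold for all minimisers, and Corollary \ref{cor:wulff}.b has no analogue for arbitrary sizes. The corollaries are proved in Section \ref{sec:wulff}.

Some questions are left open. We do not solve the programs \eqref{eq:program} in closed form for general volumes, not even for $m=2$. The number $\varepsilon$ in Theorem \ref{thm:identical} is not made explicit. We do not claim that the fluctuation exponent is sharp, and for one set and $d\ge3$ a smaller exponent is known \cite{Mainini}.

\section{Equivalent formulations of the multi-bubble problem}

\subsection{Particles of several species}
Give the energy $-b_{jk}$ to each pair of neighbouring particles of species $j,k\ge1$ on $\Z^d$. Counting the $2d$ neighbours of each site shows that the total energy is $P(A)-d\sum_jb_{jj}N_j$, where
\[
\sigma_{0j}=b_{jj}/2,\qquad \sigma_{jk}=(b_{jj}+b_{kk})/2-b_{jk}.
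\]
Solutions of \eqref{eq:lattice} are therefore the ground states of a mixture with prescribed composition. Equivalently, they are the ground states of a Potts model with vacancies.

\subsection{Unions of unit cubes}
Replacing each $x\in\Z^d$ by $x+[0,1)^d$ turns cardinality into volume, and the perimeter in \eqref{eq:lattice} into that in \eqref{eq:cont}. We make this identification throughout. It gives $I(\mathbf N)\le P_{\min}(\mathbf N)$.

\subsection{Polynomial programs}
A \emph{pattern} is a map $\omega\colon\{1,\dots,m\}^d\to\{0,\dots,m\}$, extended by $0$ to $\Z^d$. Together with thicknesses $h^i_a\ge0$, for $1\le i\le d$ and $1\le a\le m$, it defines an $m$-grid configuration. Set
\[
V_j(\omega,h)=\sum_{a\colon\omega(a)=j}\ \prod_{k}h^k_{a_k},\qquad
\Pi(\omega,h)=\sum_{i=1}^d\sum_{a\in\Z^d}\sigma\big(\omega(a),\omega(a+e_i)\big)\prod_{k\ne i}h^k_{a_k},
\]
where $h^k_a=0$ for $a\notin\{1,\dots,m\}$. The configuration has volumes $V_j$. By the triangle inequality its perimeter is at most $\Pi$, with equality if all thicknesses are positive. Every $m$-grid configuration has a representation with positive thicknesses, obtained by subdividing layers. Hence Theorem \ref{thm:general}.i yields
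\begin{equation}\label{eq:program}
I(v)=\min_\omega\ \min\{\Pi(\omega,h)\colon h\ge0,\ V_j(\omega,h)=v_j\text{ for all }j\ge1\}.
\end{equation}
By the Tarski--Seidenberg theorem \cite{Basu}, $I$ is semialgebraic, and for algebraic data both $I(v)$ and a minimiser can be computed exactly.

A simple formula valid for all $m$ and $v$ should not be expected. Indeed, let $d=2$ and assume \eqref{eq:beta}. By \eqref{eq:proj} and \eqref{eq:wulff} below, $I(v)\ge4\beta(\sum_jv_j)^{1/2}+4\gamma\sum_jv_j^{1/2}$, with equality exactly when squares of areas $v_j$ tile a square. Deciding this is NP-hard \cite{Leung}.

\section{Notation}

We write $U=\bigcup_{j\ge1}A_j$, and $\sigma_*$ and $\sigma^*$ for the least and the largest of the $\sigma_{jk}$ with $j\ne k$. A Borel representative of $u$ is always fixed. Let $P_i$ be defined as $P$, with $|\nu_i|$ in place of $\|\nu\|_1$, so that $P=\sum_iP_i$. For a single set, let $\Per_i(S)=\int_{\partial^*S}|\nu_i|\dd\mathcal H^{d-1}$ and $\Per=\sum_i\Per_i$.

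We use the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}. On almost every line parallel to $e_i$, the function $u$ agrees almost everywhere with a compactly supported step function. The number $P_i(u)$ is the integral, over these lines, of the sum of $\sigma(u^-,u^+)$ over the jumps. Conversely, finiteness of these $d$ integrals implies finite perimeter. Let $u_t=u(\cdot,t)$, and let $P'$ be the perimeter in $\R^{d-1}$. By Fubini's theorem,
\begin{equation}\label{eq:lateral}
\sum_{i<d}P_i(u)=\int_\R P'(u_t)\dd t .
\end{equation}
Again by Fubini's theorem, there is a set $T\subset\R$ of full measure such that, for $t\in T$ and almost every $x'$, the number $u(x',t)$ is the value of the step function at the continuity point $t$. The triangle inequality then gives, for $t_1<\dots<t_r$ in $T$,
\begin{equation}\label{eq:vertical}
\sum_{a=0}^{r}\int_{\R^{d-1}}\sigma(u_{t_a},u_{t_{a+1}})\dd x'\le P_d(u),\qquad\text{where }u_{t_0}=u_{t_{r+1}}:=0 .
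\end{equation}

For a measurable set $S$, let $\ell_i^S(x)$ be the length of the intersection of $S$ with the line through $x$ parallel to $e_i$. It does not depend on $x_i$. Let $\pi_iS\subset\R^{d-1}$ be the set of lines on which this length is positive. If $0<|S|<\infty$, then $\Per_i(S)\ge2|\pi_iS|$, with equality if and only if almost all sections are intervals.

Finally, we recall the Wulff inequality. For weights $w_i>0$ and $0<|S|<\infty$,
\begin{equation}\label{eq:wulff}
\sum_iw_i\Per_i(S)\ge2d\Big(\prod_iw_i\Big)^{1/d}|S|^{(d-1)/d}.
\end{equation}
Suppose that the left-hand side is at most $1+\delta$ times the right-hand side. By the theorem of Figalli, Maggi, and Pratelli \cite{FMP}, there is then a box $R$ with $|R|=|S|$ and sides proportional to the $w_i$ such that
\begin{equation}\label{eq:FMP}
|S\triangle R|\le C(d)\,\delta^{1/2}|S|.
\end{equation}

\section{Reduction to finitely many layers}\label{sec:layers}

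\subsection{Stacking slices}
Given $t_1<\dots<t_r$ in $T$ and $h_1,\dots,h_r>0$, the corresponding \emph{stack} $\tilde u$ is defined by
\[
\tilde u(x',t)=u(x',t_a)\quad\text{for }h_1+\dots+h_{a-1}\le t<h_1+\dots+h_a,
\]
and by $\tilde u=0$ for all other $t$. Let $z(t)\in\R^m$ be the vector of volumes of $u_t$, and let $e(t)=P'(u_t)$. We remove from $T$ the null set on which these are not finite. By \eqref{eq:lateral} and \eqref{eq:vertical},
\begin{equation}\label{eq:stack}
\tilde u\text{ has volumes }\sum_ah_az(t_a),\qquad P(\tilde u)\le\sum_ah_ae(t_a)+P_d(u).
\end{equation}
If $u$ has at most $M$ layers in a direction $i<d$, then so has every slice, with the same intervals. Hence so has $\tilde u$.

\begin{proposition}\label{prop:reduce}
For every configuration $u$ there is an $m$-grid configuration with the same volumes and no larger perimeter.
\end{proposition}

\begin{proof}
Let $v\ne0$ be the vector of volumes. The map $f=(z,e)\colon T\to\R^{m+1}$ is integrable. We claim that $\int f$ is a finite combination of values of $f$ with nonnegative coefficients.

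Let $\mathcal C$ be the convex cone generated by $f(T)$, and let $\mathcal V$ be its span, which contains $\int f$. If $\int f\notin\mathcal C$, there is a nonzero linear form $\xi$ on $\mathcal V$ with $\xi\ge0$ on $\mathcal C$ and $\xi(\int f)\le0$. Then $\xi(f)=0$ almost everywhere, and removing a null set from $T$ lowers the dimension of $\mathcal V$. This can happen only finitely often, and the claim follows.

We thus have $t_1<\dots<t_r$ and $h_a>0$ with
\begin{equation}\label{eq:LP}
\sum_ah_az(t_a)=v,\qquad\sum_ah_ae(t_a)\le\int_\R e(t)\dd t .
\end{equation}
We may assume that all $z(t_a)$ are nonzero. If $r>m$, there is a nontrivial relation $\sum_ac_az(t_a)=0$. The entries of $z$ are nonnegative, so the $c_a$ take both signs. Replacing $c$ by $-c$ if necessary, we have $\sum_ac_ae(t_a)\ge0$. Now replace $h$ by $h-\lambda c$, where $\lambda=\min_{c_a>0}h_a/c_a$. This preserves \eqref{eq:LP} and the nonnegativity of $h$, and it makes one coefficient vanish. Repeating, we reach $r\le m$.

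By \eqref{eq:lateral} and \eqref{eq:stack}, the stack has volumes $v$, perimeter at most $P(u)$, and at most $m$ layers in direction $d$. We apply the same construction in the other directions, one after the other. Each step preserves the layers obtained before.
\end{proof}

\subsection{Existence and size of minimisers}
Consider a layer of a grid configuration which has thickness $h$ and contains a total volume $w>0$ of the bubbles. We apply \eqref{eq:wulff} to its cross-section. By \eqref{eq:lateral}, the layer contributes to the perimeter in the other $d-1$ directions at least
\begin{equation}\label{eq:layer}
2(d-1)\sigma_*\,h\,(w/h)^{\frac{d-2}{d-1}}=2(d-1)\sigma_*\,h^{\frac1{d-1}}w^{\frac{d-2}{d-1}}.
\end{equation}

\begin{proposition}\label{prop:exist}
The function $I$ is continuous on $[0,\infty)^m$. For every $v$, the infimum in \eqref{eq:cont} is attained by an $m$-grid configuration contained in a cube of side $C(d,m,\sigma)(\sum_jv_j)^{1/d}$.
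\end{proposition}

\begin{proof}
Let $v^n\to v$. By Proposition \ref{prop:reduce}, there are $m$-grid configurations with volumes $v^n$ and perimeters at most $I(v^n)+1/n$. These perimeters are bounded, by comparison with $m$ separate cubes. We represent the configurations with positive thicknesses. Along a subsequence realising $\liminf I(v^n)$, the pattern $\omega$ is constant and each thickness converges in $[0,\infty]$.

If a thickness tends to infinity, then by \eqref{eq:layer} the volume contained in that layer tends to zero. We set all such thicknesses equal to $0$. This changes the volumes by $o(1)$. It does not increase $\Pi$, which is a polynomial with nonnegative coefficients. In the limit we obtain $h$ with $V_j(\omega,h)=v_j$ and $\Pi(\omega,h)\le\liminf I(v^n)$. This proves lower semicontinuity and, for $v^n=v$, existence. Upper semicontinuity follows by shrinking a minimiser for $v$ slightly and adding small distant cubes.

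Now take an $m$-grid minimiser and delete its empty layers. Consider a layer of thickness $h$ containing the volume $w$. Deleting it lowers the perimeter at least by \eqref{eq:layer}, since the perimeter in the direction of the layer does not increase. The volumes can be restored by $m$ distant cubes, at a cost of at most $2dm\sigma^*w^{(d-1)/d}$. Minimality gives $h^{1/(d-1)}\le Cw^{1/(d(d-1))}$, that is, $h\le Cw^{1/d}$.
\end{proof}

To see that $m$ layers may be needed, take $\sigma_{jk}=|j-k|$ and all $v_j>0$. Then $P(A)=\sum_{k=1}^m\Per(A_k\cup\dots\cup A_m)$. By \eqref{eq:wulff} and \eqref{eq:FMP}, in every minimiser these $m$ unions are nested cubes of distinct sizes. In each direction there are then slices meeting exactly $k$ of the cubes, for every $k=1,\dots,m$. This completes the proof of Theorem \ref{thm:general}.i--ii.

\subsection{Lattice minimisers}
On the lattice the thicknesses have to be integers. We replace linear dependence by a pigeonhole argument of Eisenbrand and Shmonin \cite{Eisenbrand}.

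\begin{proof}[Proof of Theorem \ref{thm:general}.iii]
Start from a lattice minimiser. Then \eqref{eq:LP} holds with $v=\mathbf N$, with one $t_a$ in each nonempty unit slice, and with $h_a=1$. Suppose that \eqref{eq:LP} holds with $r$ positive integers $h_a$, and that $2^r>\prod_j(N_j+1)$.

Every subset sum of the vectors $z(t_a)$ lies in $\prod_j\{0,\dots,N_j\}$, so two of these sums coincide. Removing common indices, we find disjoint nonempty sets $S,S'$ with $\sum_Sz(t_a)=\sum_{S'}z(t_a)$. We may assume that $\sum_Se(t_a)\ge\sum_{S'}e(t_a)$. Subtract $\min_Sh_a$ from the coefficients in $S$ and add it to those in $S'$. This preserves \eqref{eq:LP} and lowers $r$.

We end with $r\le\sum_j\log_2(N_j+1)$, and by \eqref{eq:stack} the stack is again a lattice minimiser. We repeat this in each direction.
\end{proof}

\section{From the continuum to the lattice}\label{sec:round}

The goal of this section is to round a grid minimiser to a lattice configuration with exactly the same volumes. To do so, we let the thickness of a layer vary from line to line.

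\begin{lemma}\label{lem:move}
Let $u$ be an $M$-grid configuration in $[0,L]^d$, whose layers in direction $i$ start at $0$ and have thicknesses $h_a>0$. Let $h'_a$ be functions of the other $d-1$ coordinates, with values in $\{\lfloor h_a\rfloor,\lfloor h_a\rfloor+1\}$. Assume that they are constant on the cells of a grid with at most $M_1$ layers in each direction. Define $u'$ by giving the $a$-th layer the thickness $h'_a$ on each line parallel to $e_i$.

Then $u'$ is an $M'$-grid configuration in $[0,L+M]^d$, and
\[
P(u')\le P(u)+C\sigma^*L^{d-2}.
\]
The numbers $M'$ and $C$ depend only on $d$, $M$, and $M_1$.
\end{lemma}

\begin{proof}
Each partial sum of the $h'_a$ takes at most $M+1$ values. Hence $u$ and $u'$ are constant on the cells of a common grid with a bounded number $M'$ of layers.

On a line parallel to $e_i$, the sequence of labels of $u'$ is a subsequence of that of $u$. Thus $P_i(u')\le P_i(u)$. On such a line, each of the at most $M$ endpoints of layers moves by at most $M$. So $u$ and $u'$ differ there on a set of length at most $M^2$.

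For $k\ne i$, the perimeter $P_k$ is the sum of the integrals of $\sigma(u^-,u^+)$ over at most $M'+1$ hyperplanes orthogonal to $e_k$. On either side of such a hyperplane, the traces of $u$ and $u'$ differ on a set of measure at most $M^2L^{d-2}$. Therefore $P_k(u')\le P_k(u)+2(M'+1)\sigma^*M^2L^{d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}.iv]
Let $u$ be the minimiser for $v=\mathbf N$ from Proposition \ref{prop:exist}, translated so that its layers start at $0$. It is contained in $[0,L]^d$ with $L\le CN^{1/d}$. We apply Lemma \ref{lem:move} once in each direction, always to the configuration produced by the previous step.

\emph{Steps $i=1,\dots,d-1$.} For each layer $[y,y+g)$ in direction $d$, and for $x_d$ in this layer, set
\[
h'_a=\lfloor h_a\rfloor+1\quad\text{if }x_d-y<(h_a-\lfloor h_a\rfloor)\,g,\qquad h'_a=\lfloor h_a\rfloor\quad\text{otherwise}.
\]
The mean of $h'_a$ over the layer is $h_a$, so all volumes are preserved. The layers in direction $i$ now have integer endpoints. Those in the directions $k<i$ are unchanged.

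\emph{Step $d$.} Each cell is now the product of a box $R\subset\R^{d-1}$ with integer vertices and a layer of thickness $h_a$. For $j\ge1$, the integer $N_j$ is the sum of $|R|h_a$ over the cells with label $j$. We can therefore choose integers $0\le n_{R,a}\le|R|$ such that the sum of $|R|\lfloor h_a\rfloor+n_{R,a}$ over these cells equals $N_j$. For cells with label $0$ we put $n_{R,a}=0$.

Let $h'_a=\lfloor h_a\rfloor+1$ on the first $n_{R,a}$ unit cubes of $R$ in lexicographic order, and $h'_a=\lfloor h_a\rfloor$ on the rest of $R$. An initial segment of $R$ is a union of at most $d-1$ boxes, so Lemma \ref{lem:move} applies.

The result is a lattice configuration with sizes $\mathbf N$. In every step the number of layers is bounded in terms of $d$ and $m$. The perimeter has thus increased by at most $C(L+1)^{d-2}\le CN^{(d-2)/d}$.
\end{proof}

\section{An entropy bound on the perimeter}\label{sec:entropy}

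In Sections \ref{sec:entropy}--\ref{sec:near} we assume \eqref{eq:beta}. Let $k_i(x)$ be the number of bubbles $A_j$, $j\ge1$, which meet the line through $x$ parallel to $e_i$ in positive length. Then
\begin{equation}\label{eq:proj}
P_i(A)=\beta\Per_i(U)+\gamma\sum_{j\ge1}\Per_i(A_j)\ge2F_i(A),\qquad F_i(A):=\int_{\pi_iU}(\beta+\gamma k_i).
\end{equation}
We set $F=\sum_iF_i$.

The first part of the next lemma is Han's inequality \cite{Han} for the uniform distribution on a set. The second part bounds its deficit from below by a mutual information, as in \cite{Ellis}. We include the short proof.

\begin{lemma}\label{lem:han}
Let $0<|S|<\infty$ and $|\pi_iS|<\infty$ for all $i$. Then each $\log\ell_i^S$ is integrable on $S$, and
\[
D(S):=|S|\log|S|-\sum_i\int_S\log\ell_i^S\ge0.
\]
If $|S|=1$ and $z(t)$ is the area of $S\cap\{x_i=t\}$, then
\begin{equation}\label{eq:hell}
D(S)\ge\int_{\R^d}\Big(\mathbf 1_S(x)-\sqrt{z(x_i)\,\ell_i^S(x)}\Big)^2\dd x.
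\end{equation}
\end{lemma}

\begin{proof}
The negative part of $\log\ell_i^S$ has integral at most $|\pi_iS|/e$ over $S$. The functional Loomis--Whitney inequality \cite{Gagliardo} states that
\[
\int_{\R^d}\prod_if_i^{1/(d-1)}\le\prod_i\|f_i\|_{L^1(\R^{d-1})}^{1/(d-1)}
\]
whenever $f_i\ge0$ does not depend on $x_i$. For $f_i=\ell_i^S$, the right-hand side is $|S|^{d/(d-1)}$. Jensen's inequality on $S$ now gives $D(S)\ge0$ and the integrability.

Next, apply this inequality to the slices $S\cap\{x_i=t\}$. For $d=2$ it is an identity on each slice. We get $\sum_{k\ne i}\int_S\log\ell_k^S\le\int_S\log z(x_i)$. For $|S|=1$, the function $q=z(x_i)\ell_i^S$ is a probability density, and
\[
D(S)\ge-\int_S\log q\ge2\int_S(1-\sqrt q)=\int_{\R^d}(\mathbf 1_S-\sqrt q)^2.\qedhere
\]
\end{proof}

Fix an integer $s\ge1$ and write $\alpha=\alpha_s$. Define the constant $a$ and the function $\chi$ by
\begin{equation}\label{eq:chi}
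\log(\beta+\gamma k)=a+\alpha\log k+\chi(k),\qquad\chi(s)=\chi(s+1)=0.
\end{equation}
The function $t\mapsto\log(\beta+\gamma e^t)$ is strictly convex. Hence $\chi\le0$ on $[s,s+1]$, whereas $\chi(k)>0$ for every \emph{integer} $k\ge1$ other than $s$ and $s+1$. We also set $\varphi(t)=t-1-\log t\ge0$.

\begin{proposition}\label{prop:entropy}
Let $A$ have volumes $v$, with $\sum_jv_j=1$. For $\lambda>0$, set $X_i=(\beta+\gamma k_i)/(\lambda\ell_i^U)$ on $U$. Then
\begin{equation}\label{eq:master}
\frac{F(A)}\lambda-d\ \ge\ \sum_i\int_U\big(\varphi(X_i)+\chi(k_i)\big)+(1-\alpha)D(U)+da+\alpha H(v)-d\log\lambda .
\end{equation}
\end{proposition}

\begin{proof}
By Fubini's theorem, $F_i/\lambda=\int_UX_i$. Using $X_i=1+\varphi(X_i)+\log X_i$ and \eqref{eq:chi}, we obtain
\[
\frac{F_i}\lambda-1=\int_U\big(\varphi(X_i)+\chi(k_i)\big)+a-\log\lambda+\alpha\int_U\log k_i-\int_U\log\ell_i^U .
\]
Let $\ell_i^*=\ell_i^{A_j}$ on $A_j$. On the intersection of $U$ with a line parallel to $e_i$, the mean of $\ell_i^U/\ell_i^*$ equals $k_i$. By Jensen's inequality on each line,
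\[
\int_U\log k_i\ge\int_U\log\ell_i^U-\int_U\log\ell_i^* .
\]
The last two terms in the formula for $F_i$ are therefore at least $-\alpha\int_U\log\ell_i^*-(1-\alpha)\int_U\log\ell_i^U$. We sum over $i$. By definition, $-\sum_i\int_U\log\ell_i^U=D(U)$. Lemma \ref{lem:han}, applied to each bubble, gives $-\sum_i\int_U\log\ell_i^*\ge H(v)$.
\end{proof}

Before proving Theorem \ref{thm:identical}.i--ii, we describe the competitors. Let $m=m_1\cdots m_d$, and let the volumes be positive. Cut a box into $m_1$ slabs orthogonal to $e_1$, cut each slab into $m_2$ pieces orthogonal to $e_2$, and so on. The cuts can be placed so that the $m$ resulting boxes have the prescribed volumes. Almost every line through the box parallel to $e_i$ crosses exactly $m_i-1$ interfaces. We call this the \emph{slab construction}. Applied to $W$, it shows that wall partitions exist for all positive volumes. Every wall partition has perimeter
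\begin{equation}\label{eq:wall}
\sum_i\frac{2+2\gamma(m_i-1)}{L_i}=2\sum_i\frac{\beta+\gamma m_i}{L_i}=2d\kappa .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:identical}.i--ii]
Choose $\log\lambda=a+\alpha H(v)/d$. The right-hand side of \eqref{eq:master} is then nonnegative, so $P\ge2F\ge2d\lambda$. Since $a=\log(\beta+\gamma s)-\alpha\log s$, this is \eqref{eq:iso}.

Now let $v_j=1/m$ and $s^d\le m<(s+1)^d$. We can choose $m_1,\dots,m_{d-1}\in\{s,s+1\}$ whose product $M$ satisfies $r:=m/M\in[s,s+1]$. Put $t=r-s$. By the slab construction in the first $d-1$ directions, we cut a box of unit volume into $M$ columns. Of these, $tM$ have volume $(s+1)/m$ and the others have volume $s/m$. We then cut each column orthogonally to $e_d$ into bubbles of volume $1/m$.

The mean number of bubbles on a line parallel to $e_d$ is
\[
\bar k=\frac{(1-t)s^2+t(s+1)^2}{r}=r+\frac{t(1-t)}r\in[s,s+1].
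\]
For the best choice of the sides of the box, $(P/2d)^d=(\beta+\gamma\bar k)\prod_{i<d}(\beta+\gamma m_i)$. Since $\chi(m_i)=0$ and $\chi(\bar k)\le0$, we get
\[
d\log\frac P{2d}\le da+\alpha\log(M\bar k)=d\log\lambda+\alpha\log\Big(1+\frac{t(1-t)}{r^2}\Big)\le d\log\lambda+\frac1{4s^2}.\qedhere
\]
\end{proof}

\section{Stability of the standard grid}\label{sec:stab}

In this section and the next, $m$ is near-cubic and constants depend only on $d,m,\beta$. By \eqref{eq:chi} we have $d\log\kappa=da+\alpha\log m$. So for equal volumes, \eqref{eq:iso} and \eqref{eq:wall} give $I(v)=2d\kappa$. The following proposition therefore contains Theorem \ref{thm:identical}.iv.

\begin{proposition}\label{prop:stab}
Let $A$ have volumes $v$, with $\sum_jv_j=1$, and set
\[
\delta=(P(A)-2d\kappa)_++\sum_j|v_j-1/m|.
\]
Up to a translation, a permutation of the axes, and relabelling, $\sum_j|A_j\triangle B_j|\le C\delta^{1/2}$.
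\end{proposition}

\begin{proof}
We may assume that $\delta$ is small, so that $H(v)\ge\log m-C\delta$. We use \eqref{eq:master} with $\lambda=\kappa$, together with $2F\le P\le2d\kappa+\delta$. This gives
\begin{equation}\label{eq:small}
\sum_i\int_U\big(\varphi(X_i)+\chi(k_i)\big)+D(U)\le C\delta,\qquad P-2F\le C\delta .
\end{equation}

{\bf Step 1: The number of bubbles on a line is almost constant.} Fix $i$ and write $\ell=\ell_i^U$. Let $\vartheta>0$ be defined by $e^{4\vartheta}=(\beta+\gamma(s+1))/(\beta+\gamma s)$. Let $G$ be the set of lines with $|\log X_i|\le\vartheta$ and $k_i=s$, and let $G'$ be the set of lines with $|\log X_i|\le\vartheta$ and $k_i=s+1$. Let $p$ and $p'$ be the volumes of the parts of $U$ lying on these lines. On all other lines $\varphi(X_i)+\chi(k_i)$ is bounded below by a positive constant, so $p+p'\ge1-C\delta$.

For $y\in\pi_iU$, let $f_y$ be the characteristic function of the section of $U$ over $y$, divided by $\sqrt{\ell(y)}$. This is a unit vector of $L^2(\R)$, and \eqref{eq:hell} gives
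\[
\int_{\pi_iU}\ell(y)\,\|f_y-\sqrt z\|^2\dd y\le D(U).
\]
For $y\in G$ and $y'\in G'$ we have $\ell(y')\ge e^{2\vartheta}\ell(y)$. Hence $\langle f_y,f_{y'}\rangle\le e^{-\vartheta}$, and
\[
2-2e^{-\vartheta}\le\|f_y-f_{y'}\|^2\le2\|f_y-\sqrt z\|^2+2\|f_{y'}-\sqrt z\|^2 .
\]
We integrate this against $\ell(y)\ell(y')$ over $G\times G'$ and find $pp'\le CD(U)\le C\delta$. Thus there is $n_i\in\{s,s+1\}$ such that $Z=\{x\in U\colon k_i(x)\ne n_i\}$ has volume at most $C\delta$.

The projection of $Z$ is small as well. Indeed, $1/\ell\le\kappa X_i\le2\kappa(\varphi(X_i)+1)$, and so $|\pi_iZ|=\int_Z1/\ell\le C\delta$. Since $k_i\le m$, it follows that
\[
F_i=(\beta+\gamma n_i)|\pi_iU|+O(\delta),\qquad\sum_j|\pi_iA_j|=n_i|\pi_iU|+O(\delta).
\]

{\bf Step 2: The bubbles and their union are almost boxes.} By \eqref{eq:proj} and the second inequality in \eqref{eq:small}, we have $\Per_i(S)\le2|\pi_iS|+C\delta$ for $S=U$ and for $S=A_j$. Together with Step 1, this yields
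\begin{equation}\label{eq:two}
\begin{aligned}
\sum_i(\beta+\gamma n_i)\Per_i(U)&\le2d\kappa+C\delta,\\
\sum_j\sum_i(\beta/n_i+\gamma)\Per_i(A_j)&\le2d\kappa+C\delta .
\end{aligned}
\end{equation}
We apply \eqref{eq:wulff} to $U$ and to each $A_j$, and use $\sum_jv_j^{(d-1)/d}\ge m^{1/d}-C\delta$. This gives
\begin{align*}
\prod_i(\beta+\gamma n_i)&\le\prod_i(\beta+\gamma m_i)+C\delta,\\
\prod_i(\beta/n_i+\gamma)&\le\prod_i(\beta/m_i+\gamma)+C\delta .
\end{align*}
For small $\delta$, the first inequality shows that $s+1$ occurs among the $n_i$ at most as often as among the $m_i$. The second shows that it occurs at least as often. After permuting the axes we thus have $n_i=m_i$.

Now \eqref{eq:two} says that $U$ and all the $A_j$ are optimal in \eqref{eq:wulff} up to $C\delta$. Let $B=\prod_i(0,L_i/m_i)$. By \eqref{eq:FMP}, after a translation there are $\tau_j\in\R^d$ with
\begin{equation}\label{eq:boxes}
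|U\triangle W|+\sum_j|A_j\triangle(B+\tau_j)|\le C\delta^{1/2}.
\end{equation}

{\bf Step 3: The boxes are aligned.} Write $B_j=B+g_j$. By \eqref{eq:boxes}, the $\tau_j$ are bounded, and $\sum_j(\mathbf 1_{B+\tau_j}-\mathbf 1_{B+g_j})$ has $L^1$ norm at most $C\delta^{1/2}$. Fix $i$, put $b=L_i/m_i$, and define
\[
\Phi(t)=\#\{j\colon\tau_j\cdot e_i\le t\}-\#\{j\colon g_j\cdot e_i\le t\}.
\]
Integrating out the other variables gives $\|\Phi-\Phi(\cdot-b)\|_{L^1}\le C\delta^{1/2}$. Since $\Phi$ is supported in an interval of bounded length, a telescoping sum gives $\|\Phi\|_{L^1}\le C\delta^{1/2}$.

The norm $\|\Phi\|_{L^1}$ is the sum of the distances between corresponding terms of the increasing rearrangements of $(\tau_j\cdot e_i)_j$ and $(g_j\cdot e_i)_j$. This holds for every $i$, and the set of the $g_j$ is a Cartesian product. Hence each $\tau_j$ lies within $C\delta^{1/2}$ of some $g_k$. Different $j$ give different $k$, because the $A_j$ are disjoint. The assertion follows from \eqref{eq:boxes} after relabelling.
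\end{proof}

\section{Nearly equal volumes}\label{sec:near}

The bound \eqref{eq:iso} is no longer sharp when the volumes differ. We show instead that the standard grid is a local minimiser even if only the total volume is prescribed.

\subsection{A Loomis--Whitney inequality with discounted short lines}
Fix $\theta\in[1/2,1)$. For measurable $S\subset\R^n$, let
\[
J_n(S)=\sum_{i=1}^n\int_{\pi_iS}\min\{1,\ell_i^S/\theta\},
\]
with the convention $J_1(S)=\min\{1,|S|/\theta\}$. The Loomis--Whitney inequality \cite{LW} implies $\sum_i|\pi_iS|\ge d|S|^{(d-1)/d}$. Near a cube, this remains true when short lines are counted only in part.

\begin{lemma}\label{lem:LW}
There is $\eta=\eta(d,\theta)>0$ with the following property. If $S$ is contained in a cube of side $1+2\eta$ and $|S|\ge1-\eta$, then $J_d(S)\ge d|S|^{(d-1)/d}$.
\end{lemma}

\begin{proof}
Let $b=1+2\eta$ and $\mu=1/\theta-1\in(0,1]$. Choose $t>0$ with $(1+t)^{2d}\le1/\theta$. Define
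\[
t_n=t(\mu/4)^{n-1},\qquad g_n(z)=\min\{nz^{-1/n},\,n+t_n\},\qquad g_n(0)=n+t_n .
\]
We claim that, if $\eta$ is small enough,
\begin{equation}\label{eq:claim}
J_n(S)\ge|S|\,g_n(|S|)\qquad\text{for all }S\subset[0,b]^n,\ 1\le n\le d .
\end{equation}
This suffices, because $g_d(z)=dz^{-1/d}$ for $z\ge1-\eta$ when $\eta$ is small.

For $n=1$, the claim follows from $1+t\le1/\theta$. Assume it for some $n<d$, and let $S\subset[0,b]^{n+1}$ have volume $w$. Let $z(\tau)\le b^n$ be the areas of its slices in the last direction. Choose $z_0\ge0$ and a set $E\subset[0,b]$ of measure $\theta$ such that $z\ge z_0$ on $E$ and $z\le z_0$ outside $E$.

On a line parallel to $e_{n+1}$, the length of the part of $S$ with last coordinate in $E$ is at most $\min\{\theta,\ell^S_{n+1}\}$. The last term of $J_{n+1}(S)$ is therefore at least $\theta^{-1}\int_Ez$. The other terms are estimated slice by slice, and we obtain
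\begin{equation}\label{eq:A}
J_{n+1}(S)\ge\int_0^bz\,g_n(z)\dd\tau+z_0+\frac1\theta\int_0^b(z-z_0)_+\dd\tau .
\end{equation}
The function $g_n$ is nonincreasing, with Lipschitz constant $(1+t_n/n)^{n+1}\le(1+t)^{n+1}$. If $b\le1+t$, then $b^n(1+t)^{n+1}\le1/\theta$. It follows that $zg_n(z)+(z-z_0)_+/\theta\ge zg_n(z_0)$ for $0\le z\le b^n$. Hence
\begin{equation}\label{eq:B}
J_{n+1}(S)\ge g_n(z_0)\,w+z_0 .
\end{equation}
We distinguish three cases.

\emph{Case 1:} $g_n(z_0)=nz_0^{-1/n}$. By \eqref{eq:B} and the arithmetic-geometric mean inequality, $J_{n+1}(S)\ge(n+1)w^{n/(n+1)}$.

\emph{Case 2:} $g_n(z_0)=n+t_n$ and $z_0\ge(1-t_n/2)w$. By \eqref{eq:B}, we have $J_{n+1}(S)\ge(n+1+t_n/2)w\ge(n+1+t_{n+1})w$.

\emph{Case 3:} $z_0<(1-t_n/2)w$. We use \eqref{eq:A} with $g_n(z)\ge n/b$ and $\int(z-z_0)_+\ge w-bz_0$. This gives
\[
J_{n+1}(S)\ge w\Big[\frac nb+\frac1\theta-\Big(\frac b\theta-1\Big)\Big(1-\frac{t_n}2\Big)\Big].
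\]
For $b=1$, the bracket equals $n+1+\mu t_n/2>n+1+t_{n+1}$. The same inequality holds for small $\eta$.

In each case \eqref{eq:claim} follows for $n+1$.
\end{proof}

\subsection{Local minimality}

\begin{proposition}\label{prop:local}
There is $\varepsilon_0>0$ with the following property. If $|U|=1$ and $\sum_j|A_j\triangle B_j|\le\varepsilon_0$, then $P(A)\ge2d\kappa$. Equality holds only if $A$ is a translate of a wall partition.
\end{proposition}

\begin{proof}
Choose $c>0$ such that $\beta/k+\gamma\ge(1+c)(\beta/m_i+\gamma)$ for all $i$ and all integers $1\le k<m_i$. Fix $\theta\in[1/2,1)$ with $1/\theta<1+c$. Take $\eta$ as in Lemma \ref{lem:LW}, and so small that $(1+c)/(1+2\eta m)>1/\theta$. Put $r_0=\eta\min_iL_i$.

{\bf Step 1: Truncation.} We use the classical truncation argument for clusters, see \cite{Almgren,Maggi}. Let $B_j^r$ be the box $B_j$ with each face moved outwards by $r$, and let $w_j(r)=|A_j\setminus B_j^r|$. The function $w_j$ is locally absolutely continuous, and for almost every $r$,
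\[
\Per(A_j\cap B_j^r)+\Per(A_j\setminus B_j^r)=\Per(A_j)+2|w_j'(r)|.
\]
We claim that there is $r_j\in(0,r_0]$ such that $\tilde A_j=A_j\cap B_j^{r_j}$ satisfies
\begin{equation}\label{eq:trunc}
\Per(\tilde A_j)\le\Per(A_j)-d\,w_j(r_j)^{(d-1)/d}.
\end{equation}
If $w_j(r_0)=0$, take $r_j=r_0$. Otherwise, $|w_j'|<\frac d2w_j^{(d-1)/d}$ on a subset of $(0,r_0)$ of positive measure. For if not, integration would give $\varepsilon_0^{1/d}\ge w_j(0)^{1/d}\ge r_0/2$, which is false for small $\varepsilon_0$. For almost every $r$ in this subset, \eqref{eq:trunc} follows from $\Per(A_j\setminus B_j^r)\ge2d\,w_j(r)^{(d-1)/d}$.

Let $\tilde U=\bigcup_j\tilde A_j$ and $w=1-|\tilde U|=\sum_jw_j(r_j)\le\varepsilon_0$. We have $\Per_i(U)\ge2|\pi_i\tilde U|$. Hence \eqref{eq:proj} and \eqref{eq:trunc} yield
\begin{equation}\label{eq:step1}
P(A)\ge2F(\tilde A)+\gamma d\,w^{(d-1)/d}.
\end{equation}

{\bf Step 2: Counting bubbles on lines.} We pass to the coordinates $x_i/L_i$, which preserves volume. Let $S\subset[-\eta,1+\eta]^d$ be the image of $\tilde U$, and let $k_i$ now refer to $\tilde A$. By \eqref{eq:W},
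\[
F_i(\tilde A)=\kappa\int_{\pi_iS}\frac{\beta+\gamma k_i}{\beta+\gamma m_i}.
\]
If $k_i\ge m_i$, the integrand is at least $1$. Each truncated bubble has extent at most $1/m_i+2\eta$ in direction $i$, so $\ell_i^S\le k_i(1/m_i+2\eta)$. Hence, if $1\le k_i<m_i$,
\[
\frac{\beta+\gamma k_i}{\beta+\gamma m_i}\ge(1+c)\frac{k_i}{m_i}\ge\frac{1+c}{1+2\eta m}\,\ell_i^S>\frac{\ell_i^S}\theta .
\]
The integrand is thus at least $\min\{1,\ell_i^S/\theta\}$, with strict inequality wherever $k_i\ne m_i$. For $\varepsilon_0\le\eta$, Lemma \ref{lem:LW} gives
\[
F(\tilde A)\ge\kappa J_d(S)\ge d\kappa(1-w)^{(d-1)/d}\ge d\kappa(1-w).
\]
Together with \eqref{eq:step1}, this shows that
\[
P(A)\ge2d\kappa+d\big(\gamma w^{(d-1)/d}-2\kappa w\big).
\]
For small $\varepsilon_0$, the last term is positive unless $w=0$.

{\bf Step 3: Equality.} Let $P(A)=2d\kappa$. Then $w=0$, and $k_i=m_i$ on almost every line parallel to $e_i$ which meets $U$. Moreover, equality holds in \eqref{eq:proj}. So $U$ and each $A_j$ meet almost every such line in an interval or not at all. It follows that $\sum_i(\beta+\gamma m_i)\Per_i(U)=2d\kappa$, and by \eqref{eq:FMP} the set $U$ is a translate of $W$. Almost every line through it parallel to $e_i$ is divided into exactly $m_i$ intervals.
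\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identical}.iii]
Let $|v_j-1/m|\le\varepsilon<1/m$. Wall partitions with these volumes exist, and by \eqref{eq:wall} they have perimeter $2d\kappa$. Let $A$ be any configuration with volumes $v$ and $P(A)\le2d\kappa$. By Proposition \ref{prop:stab}, after a translation, a permutation of the axes, and relabelling, $\sum_j|A_j\triangle B_j|\le C(m\varepsilon)^{1/2}$. For small $\varepsilon$ this is at most $\varepsilon_0$. By Proposition \ref{prop:local}, $P(A)=2d\kappa$ and $A$ is a translate of a wall partition.
\end{proof}

\section{Wulff shapes and fluctuations}\label{sec:wulff}

It remains to prove the two corollaries stated in the Introduction.

\begin{proof}[Proof of Corollary \ref{cor:wulff}]
(a) We first show that
\begin{equation}\label{eq:subadd}
I(v'+v'')<I(v')+I(v'')\qquad\text{for }v',v''\ne0 .
\end{equation}
Take grid minimisers for $v'$ and $v''$, with their empty layers deleted. Place the second on top of the first, so that two nonempty cells share a piece of a face. Where bubbles $j$ and $k$ come into contact, the perimeter drops by $\sigma_{j0}+\sigma_{0k}-\sigma_{jk}>0$ per unit area. This proves \eqref{eq:subadd}.

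Let $u_n$ be the rescaled lattice minimisers, which have total volume $1$. By Theorem \ref{thm:general}.iv and the continuity of $I$, we have $P(u_n)\to I(v)$. Fix a direction $i$ and $\rho\in(0,1/2)$. Choose $t_n^-<t_n^+$ such that the bubbles have volume $\rho$ in each of the half-spaces $\{x_i<t_n^-\}$ and $\{x_i>t_n^+\}$.

Suppose that $t_n^+-t_n^-\to\infty$ along a subsequence. Then some hyperplane in between meets the bubbles in an area tending to $0$. Cutting there produces two configurations, each of total volume at least $\rho$, whose perimeters add up to at most $I(v)+o(1)$. By the continuity of $I$, this contradicts \eqref{eq:subadd}.

Hence $t_n^+-t_n^-$ is bounded for all $i$ and $\rho$. We translate $u_n$ so that every coordinate hyperplane bisects the total volume. Then no volume escapes to infinity. By compactness in $BV$, a subsequence converges in $L^1$ to a configuration with volumes $v$. The perimeter $P$ is lower semicontinuous, by the triangle inequality \cite{Ambrosio}. So the limit solves \eqref{eq:cont}.

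(b) The first estimate follows from Theorems \ref{thm:general}.iv and \ref{thm:identical}.iii. It shows that $N^{-1/d}A$ has perimeter at most $2d\kappa+CN^{-1/d}$. Following \cite{Cicalese}, we turn this into a fluctuation bound by means of stability. Theorem \ref{thm:identical}.iv gives, after a translation, a permutation of the axes, and relabelling,
\[
\sum_j|A_j\triangle N^{1/d}B_j|\le CN^{1-\frac1{2d}}.
\]
Rounding the translation to a lattice vector and passing from volumes to cardinalities adds at most $CN^{1-1/d}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curved}]
We have $m_1=m_2=2$ and $m_i=1$ for $i\ge3$. We use the coordinates $x_i/L_i$ and let the configuration depend only on the first two of them, inside $W$. For small $t>0$, set
\[
A_1=(0,\tfrac12-t)\times(\tfrac12+t,1),\qquad A_2=(\tfrac12+t,1)\times(0,\tfrac12-t).
\]
Join the corner $(\frac12-t,\frac12+t)$ to the corner $(\frac12+t,\frac12-t)$ by the graph of any decreasing homeomorphism, or by a descending staircase. This curve divides the rest of the unit square into two sets $A_3$ and $A_4$, as on the right of Figure \ref{fig}.

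Almost every horizontal line and almost every vertical line crosses exactly one interface. So $A$ is a wall partition. Its volumes are $1/4+O(t)$, and for small $t$ it is a minimiser by Theorem \ref{thm:identical}.iii. Choosing a circular arc gives a non-polyhedral minimiser.

Finally, let $d=2$, so that $W$ is the unit square, and let $t$ be rational. Choose two staircases with rational vertices which give $A_3$ the same area but different numbers of corners. The two minimisers have the same volumes and are not congruent. Their $L^1$ distance is therefore bounded below by some $c>0$, uniformly over isometries and relabellings. Dilating both by any multiple of a common denominator of the coordinates, we obtain lattice configurations with perimeter $I(\mathbf N)$. They solve \eqref{eq:lattice} and differ in at least $cN$ points.
\end{proof}

\end{document}
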